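\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\lust}{GL-\textsl{l.u.st.}}
\begin{document}

\title{Extensions of $c_0$ without lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quotient of a Banach space $L$ of finite cotype by a subspace with
Gordon--Lewis local unconditional structure has finite cotype. Johnson derived
this from a theorem on extensions of $c_0$, assuming that $L$ embeds into a
Banach lattice of finite cotype. We prove his theorem by a short counting
argument which needs no such assumption.
\end{abstract}

\maketitle

\section{Introduction}

Taking Rademacher coefficients maps $L_1$ onto $c_0$. In 1981 Bourgain
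\cite{Bou}, who credits the problem to Pisier, asked whether the kernel of this
map is an $\mathcal L_1$ space. Kalton and Pe\l czy\'nski \cite{KP} showed that
it is not, and also that the kernel of a surjection from $L_1$ onto a space
containing $c_0$ is never complemented in its bidual. Johnson \cite{J} then
proved that such a kernel fails even to have local unconditional structure in
the sense of Gordon and Lewis (\lust). His main theorem concerns a separable
space $X$ which is both a subspace of $L$, with $c_0$ embedding into $L/X$, and
a locally complemented subspace of a separable space $Z$. It says that if $L$
and $Z$ embed into Banach lattices of finite cotype, then $Z$ is uncomplemented
in its bidual.

The proofs in \cite{KP} and \cite{J} use a projection from the bidual to lift
operators from $L_1$ into $c_0$, and then find an operator which cannot be
lifted. In \cite{J} the second step rests on Sobczyk's theorem, on a convex
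blocking obtained from theorems of Kakutani, Maurey and Pietsch, and on the
existence of moduli for operators from $L_1$ into suitable lattices. For
$L=L_1$, an argument of Kwapie\'n in \cite[Section~2]{KP} lifts weakly null
sequences instead, and isolates the convex blocking as ``property $(K)$''.
Figiel, Johnson and Pe\l czy\'nski \cite{FJP} later worked with a variant of this
property. They related \lust\ to the existence of separable complemented
subspaces, and also considered operators of separable range which fix a given
separable subspace.

In this note we replace both the lifting and the lattice theory by counting. An
elementary lemma on countable convex coverings in $\ell_\infty$, applied $n$
times, produces a copy of $\ell_\infty^n$ in $L^{**}$. The rest of the proof of
Johnson's theorem uses only the Hahn--Banach and open mapping theorems, weak$^*$
compactness, and local reflexivity. As a result the lattice hypothesis on $Z$
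disappears, and the one on $L$ is weakened to finite cotype. Lattices occur only
in the appendix, where they are needed to interpret the assumption of \lust

Several ideas are borrowed. Almost disjoint sets are used as in Whitley's proof
\cite{Whi} that $c_0$ is uncomplemented in $\ell_\infty$, and the induction in
Proposition~\ref{cube} follows the pigeonhole pattern of Hilbert's cube lemma
\cite{Hil}. Formula \eqref{T}, with a projection in place of $S$, is the first
line of Kwapie\'n's argument. The passage from the theorem to \lust\ follows
\cite{J} and \cite{FJT}.

Terminology is that of \cite{LT} and \cite{DJT}. Scalars are real, subspaces are
closed, and operators are bounded and linear. A space \textsl{contains
$\ell_\infty^n$'s uniformly} if for some $\lambda$ it contains a
$\lambda$-isomorphic copy of every $\ell_\infty^n$; by \cite{MP} this is the
negation of finite cotype. The property passes down to $L$ from $L^{**}$ and
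from any ultrapower of $L$, since these are finitely representable in $L$. If
$Q\colon L\to Y$ is surjective with kernel $X$, then $Q^{**}$ is surjective with
kernel $X^{\perp\perp}=X^{**}$, and $L\cap X^{**}=X$. Moreover, every separable
subspace $Y_0$ of $Y$ is the image of a separable subspace of $L$, namely the
closed span of a bounded sequence whose image is a dense subset of the unit ball
of $Y_0$.

\section{Combinatorial preliminaries}

Write $B$ for the closed unit ball of $\ell_\infty$, $1_A$ for the indicator of
$A\subset\N$, and $H$ for the countable group of finitely supported sequences of
rationals.

\begin{lemma}\label{cover}
Let $N\subset\N$ be infinite. If countably many open convex subsets of
$\ell_\infty$ cover $\{1_A:A\subset N\}$, then one of them contains two vectors
$a,b\in H$, supported in $N$, with $\|a-b\|=1$.
\end{lemma}

\begin{proof}
Take uncountably many subsets of $N$ with pairwise finite intersections.
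(Identify $N$ with $\mathbb Q$, and choose for each irrational a sequence of
rationals converging to it.) There are a member $U$ of the cover, an integer
$p\ge1$, and an uncountable subfamily $\mathcal A$ of these sets such that
$1_A+\frac1pB\subset U$ for all $A\in\mathcal A$.

Let $v$ be the average of the indicators of $p$ distinct members of
$\mathcal A$. Then $v+\frac1pB\subset U$ by convexity, and all but finitely many
coordinates of $v$ equal $0$ or $\frac1p$. Hence the truncation
$v1_{\{1,\dots,k\}}$ lies in $U\cap H$ for all large $k$.

Some $m\in N$ belongs to infinitely many members of $\mathcal A$ and is missed by
infinitely many. Otherwise, discarding finitely many members for each $m$ would
leave uncountably many distinct sets which agree at every $m$. Obtain $a$ as
above from $p$ sets which contain $m$, and $b$ from $p$ sets which do not, in
both cases with $k\ge m$. The coordinates of $a$ and $b$ lie in $[0,1]$, while
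$a(m)=1$ and $b(m)=0$.
\end{proof}

Each application of Lemma~\ref{cover} will add one dimension to a cube inside a
fixed ball.

\begin{proposition}\label{cube}
Let $q$ be an operator from a Banach space $E$ onto $\ell_\infty$, and put
$E_0=q^{-1}(c_0)$. Suppose that an operator $T\colon E_0\to G$ has separable range
and satisfies $\|qw\|\le\|Tw\|$ for $w\in E_0$. Then $G$ contains
$\ell_\infty^n$'s uniformly.
\end{proposition}

\begin{proof}
Regard $G$ as a subspace of some $\ell_\infty(\Gamma)$, and extend $T$ by the
Hahn--Banach theorem to an operator from $E$ into $\ell_\infty(\Gamma)$. Since $q$
is open, there is a $C$ such that
\[
K=\{w\in E:\|Tw\|<C\}\qquad\text{satisfies}\qquad qK\supset B.
\]
Fix disjoint infinite sets $N_1,N_2,\dots\subset\N$. Let $E_i$ be the set of
$d\in E_0$ for which $qd$ has norm one and is supported in $N_i$. Since $TE_0$ is
separable, there is a countable $D_i\subset E_i$ with $TD_i$ dense in $TE_i$. For
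$s=(d_1,\dots,d_n)\in D_1\times\dots\times D_n$ put
\[
K_s=\Big\{w\in E: w+\sum_{i\in F}d_i\in K\ \text{ for every }
F\subset\{1,\dots,n\}\Big\}.
\]
This set is convex, and it is open for the continuous seminorm $\|T\cdot\|$. In
particular, $qK_s$ is an open convex subset of $\ell_\infty$.

\smallskip
\noindent\textbf{Claim.} \textsl{If $A\subset\N$ is disjoint from
$N_1,\dots,N_n$, then $1_A+h\in qK_s$ for some $h\in H$ and some
$s\in D_1\times\dots\times D_n$.}
\smallskip

For $n=0$ the sequence $s$ is empty, $K_s=K$, and $h=0$ will do. Assume the claim
for $n$, and let $A$ be disjoint from $N_1,\dots,N_{n+1}$. Applying the claim to
$A\cup A'$ for each $A'\subset N_{n+1}$, we see that the countably many open
convex sets
\[
qK_s-1_A-h\qquad(h\in H,\ s\in D_1\times\dots\times D_n)
\]
cover $\{1_{A'}:A'\subset N_{n+1}\}$. So Lemma~\ref{cover} gives $h$, $s$ and
$w,w'\in K_s$ with
\[
qw=1_A+h+a,\qquad qw'=1_A+h+b,
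\]
where $a,b\in H$ are supported in $N_{n+1}$ and $\|a-b\|=1$. Thus
$w'-w\in E_{n+1}$. Choose $d\in D_{n+1}$ with $Td$ so close to $T(w'-w)$ that
$w+d\in K_s$. Then $w\in K_{(s,d)}$, and as $h+a\in H$, the claim holds for $n+1$.

Taking $A=\emptyset$, we get for each $n$ a sequence $s=(d_1,\dots,d_n)$ and a
point $w\in K_s$. Every sum $\sum\pm d_i$ is the difference of two points
$w+\sum_{i\in F}d_i$ and $w+\sum_{i\notin F}d_i$ of $K$, so
$\|\sum\pm Td_i\|<2C$. The $qd_i$ are disjointly supported unit vectors.
Therefore, for all scalars $t_i$,
\[
\max_i|t_i|=\Big\|\sum_i t_i\,qd_i\Big\|
\le\Big\|\sum_i t_i\,Td_i\Big\|\le 2C\max_i|t_i|.
\]
The vectors $Td_i$ lie in $G$ because $d_i\in E_0$, and $C$ is independent of $n$.
\end{proof}

\section{Extensions of $c_0$}

The next two statements are Theorem~2.1 and Corollary~2.2 of \cite{J}, with the
embeddings into lattices removed from the hypotheses. A short exact sequence
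$0\to X\xrightarrow{u}Z\xrightarrow{\pi}V\to0$ \textsl{locally splits} if for each
finite dimensional $F\subset V$ there is an operator $\sigma_F\colon F\to Z$ such
that $\pi\sigma_F$ is the identity on $F$, and $\sup_F\|\sigma_F\|<\infty$.

\begin{theorem}\label{main}
Consider two short exact sequences
\[
0\to X\to L\xrightarrow{Q}Y\to0,\qquad
0\to X\xrightarrow{u}Z\xrightarrow{\pi}V\to0,
\]
of which the second locally splits. Assume that $X$ and $Z$ are separable, that
$c_0$ embeds into $Y$, and that $L$ does not contain $\ell_\infty^n$'s uniformly.
Then there is no bounded projection from $Z^{**}$ onto $Z$.
\end{theorem}

\begin{corollary}\label{lust}
Let $Q\colon L\to Y$ be a surjective operator whose kernel has \lust\ If $L$ does
not contain $\ell_\infty^n$'s uniformly, then neither does $Y$.
\end{corollary}

The corollary is derived in the appendix. Separability of $Z$ is essential in the
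theorem, as $Z=X^{**}$ shows. Nor is it enough to assume that $L$ contains no copy
of $c_0$: Johnson \cite{J} observes that the natural quotient map from
$(\sum_n\ell_\infty^n)_1$ onto $c_0$ gives a locally splitting sequence.

\begin{proof}[Proof of Theorem~\ref{main}]
Regard $X$ as a subspace of $L$. Take an ultrafilter on the set of finite
dimensional subspaces of $V$ which contains all the sets $\{F:F\supset F_0\}$, and
define
\[
Rz=\text{weak$^*$-}\lim_F\ u^{-1}(z-\sigma_F\pi z)\in X^{**}\qquad(z\in Z).
\]
The expression under the limit makes sense as soon as $\pi z\in F$. This gives an
operator $R\colon Z\to X^{**}=\ker Q^{**}$ with $Rux=x$ for $x\in X$.

Let $L_0\subset L$ be the inverse image of a copy of $c_0$ in $Y$. It is separable
because $X$ and $c_0$ are, and $L_0\cap\ker Q^{**}=X$. If $Z$ were complemented in
its bidual, the following lemma, applied to $Q^{**}\colon L^{**}\to Y^{**}$, would
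show that $L^{**}$, and hence $L$, contains $\ell_\infty^n$'s uniformly.
\end{proof}

\begin{lemma}\label{factor}
Let $Q\colon G\to Y$ be an operator which maps a separable subspace $L_0$ of $G$
onto an isomorphic copy of $c_0$, and put $X_0=L_0\cap\ker Q$. Suppose that the
inclusion of $X_0$ into $\ker Q$ factors as
\[
X_0\xrightarrow{u}Z\xrightarrow{R}\ker Q,
\]
where $Z$ is separable and complemented in $Z^{**}$. Then $G$ contains
$\ell_\infty^n$'s uniformly.
\end{lemma}

\begin{proof}
Let $j$ be an isomorphism from $QL_0$ onto $c_0$, scaled so that
$\|j\|\,\|Q\|\le1$. Then $q=(jQ|_{L_0})^{**}$ maps $E=L_0^{**}$ onto $\ell_\infty$
with kernel $X_0^{**}$, so
\[
E_0=q^{-1}(c_0)=L_0+X_0^{**}.
\]
Let $P$ be a projection from $Z^{**}$ onto $Z$. The operator
$S=RPu^{**}\colon X_0^{**}\to\ker Q$ is the identity on $X_0=L_0\cap X_0^{**}$.
Hence
\begin{equation}\label{T}
T(x+\xi)=x+S\xi\qquad(x\in L_0,\ \xi\in\ker q)
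\end{equation}
is a well defined linear map from $E_0$ into $G$. It is bounded because the sum
map from $L_0\oplus\ker q$ onto the Banach space $E_0$ is open. Its range lies in
$L_0+RZ$ and so is separable. Finally, for $w=x+\xi$ we have $qw=jQx=jQTw$, whence
$\|qw\|\le\|Tw\|$. Now apply Proposition~\ref{cube}.
\end{proof}

Theorem~\ref{main} is now proved. We record one more consequence of
Proposition~\ref{cube}. Plichko and Yost asked whether the kernel of a quotient
map from $\ell_1(I)$ onto $\ell_\infty$ has the separable complementation property;
that is, whether each of its separable subspaces lies in a separable complemented
one. The question is listed in \cite[Problem~1]{CCM}. The answer is negative.

\begin{corollary}
Let $q$ be an operator from $E$ onto $\ell_\infty$, where $E$ does not contain
$\ell_\infty^n$'s uniformly. Then $\ker q$ has a separable subspace $X_0$ such that
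no operator $S\colon\ker q\to\ker q$ with separable range is the identity on $X_0$.
\end{corollary}

\begin{proof}
Choose a separable $L_0\subset E$ with $qL_0=c_0$, and put $X_0=L_0\cap\ker q$.
Given such an $S$, formula \eqref{T} defines an operator $T$ from
$q^{-1}(c_0)=L_0+\ker q$ into $E$, with separable range and with $qTw=qw$. Then
Proposition~\ref{cube}, applied to $\|q\|T$, gives a contradiction.
\end{proof}

\section{Appendix}

A space $X$ has \lust\ \cite{GL} if the inclusion of each finite dimensional
subspace into $X$ factors as $\beta\alpha$ through a space with a
$1$-unconditional basis, with $\|\alpha\|\,\|\beta\|$ bounded independently of the
subspace. To derive Corollary~\ref{lust} we need three classical facts.

\begin{enumerate}
\item[(a)] If $X$ has \lust, then $X^{**}$ is isomorphic to a complemented subspace
of a Banach lattice (\cite{FJT}; see \cite[p.~348]{DJT}).
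\item[(b)] If a space does not contain $\ell_\infty^n$'s uniformly, then there are
$2\le r<\infty$ and $c<\infty$ such that
$(\sum\|x_i\|^r)^{1/r}\le c\max_\pm\|\sum\pm x_i\|$ for all finite sequences
$(x_i)$ in it \cite{MP}.
\item[(c)] A Banach lattice in which every norm bounded increasing sequence
converges is complemented in its bidual \cite[Theorem~1.c.4]{LT}.
\end{enumerate}

The first two combine into the following lemma. It is essentially contained in
\cite{FJT}, and we include the standard proof.

\begin{lemma}\label{lattice}
Suppose that $X$ has \lust\ and does not contain $\ell_\infty^n$'s uniformly. Then
the inclusion of $X$ into $X^{**}$ factors as
$X\xrightarrow{u}Z\xrightarrow{R}X^{**}$, where $Z$ is a Banach lattice in which,
for some finite $r$ and $c$, all finite sequences satisfy
\begin{equation}\label{lower}
\Big(\sum\|z_i\|^r\Big)^{1/r}\le c\,\Big\|\sum|z_i|\Big\|.
\end{equation}
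\end{lemma}

\begin{proof}
By (a) the inclusion factors as $Ru$ through some Banach lattice $Z_1$. Put
$\rho(z)=\sup\{\|Rv\|:|v|\le|z|\}$ for $z\in Z_1$. By the Riesz decomposition
property $\rho$ is a lattice seminorm, and $\|Rz\|\le\rho(z)\le\|R\|\,\|z\|$. So the
factorization passes through the Banach lattice $Z$ obtained by completing
$(Z_1/\ker\rho,\rho)$. If $|v_i|\le|z_i|$, then $|\sum\pm v_i|\le\sum|z_i|$, so (b),
applied to $X^{**}$, gives $(\sum\|Rv_i\|^r)^{1/r}\le c\rho(\sum|z_i|)$. Taking
suprema over the $v_i$ and passing to the completion yields \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{lust}]
Put $X=\ker Q$, and take $Z$, $u$ and $R$ from Lemma~\ref{lattice}. A subscript
$\omega$ denotes the ultrapower of a space or an operator along a fixed free
ultrafilter on $\N$; see \cite[Chapter~8]{DJT}. Since $Q$ is open,
$Q_\omega\colon L_\omega\to Y_\omega$ is surjective with kernel $X_\omega$.

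Suppose that there are operators $J_n\colon\ell_\infty^n\to Y$ with
$\|t\|\le\|J_nt\|\le\lambda\|t\|$ for all $n$ and $t$. Then
$t\mapsto(J_n(t_1,\dots,t_n))_n$ embeds $c_0$ into $Y_\omega$. Choose a separable
subspace $L_0$ of $L_\omega$ which $Q_\omega$ maps onto this copy of $c_0$, and put
$X_0=L_0\cap X_\omega$.

The closed sublattice $Z_0$ of $Z_\omega$ generated by $u_\omega X_0$ is separable,
and it inherits \eqref{lower}. If $(z_n)$ is a norm bounded increasing sequence in
$Z_0$, then \eqref{lower} gives $\sum_k\|z_{n_{k+1}}-z_{n_k}\|^r<\infty$ whenever
$n_1<n_2<\cdots$, so $(z_n)$ is Cauchy. By (c), $Z_0$ is complemented in its bidual.

Now let $G=(L^{**})_\omega$, which contains $L_\omega$. The operator
$(Q^{**})_\omega$ on $G$ extends $Q_\omega$, and the composition
\[
X_0\xrightarrow{u_\omega}Z_0\xrightarrow{R_\omega}(X^{**})_\omega
\subset\ker(Q^{**})_\omega
\]
is the inclusion. By Lemma~\ref{factor}, $G$ contains $\ell_\infty^n$'s uniformly.
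Then so do $L^{**}$ and $L$, contrary to the hypothesis.
\end{proof}

\end{document}
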